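\documentclass[aps,prd,preprint,groupedaddress]{revtex4}
\usepackage{bm}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}

\title{Quantum Interference Between Intersecting Geodesics: An Exact
  Curvature Law, and What It Measures in Orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The phase difference $\Delta\phi$ between two world lines of an atom
with common endpoints is expressed exactly through the Riemann tensor on
a surface spanning them. The law holds in any spacetime and at any
speed. For two geodesics, the term ``curvature times spacetime volume''
found by Chiao and Speliotopoulos cancels, and $\Delta\phi$ is cubic in
the separation. We then determine what their experiment measures when
the arms meet after half an orbit. In a stationary, asymptotically flat
vacuum field of positive mass, with no further symmetry assumed, all such
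phases vanish if and only if the field is Schwarzschild near infinity.
Given the mass, the phases fix the angular momentum up to sign; given
that sign, they fix every multipole moment, and hence the distant
geometry. In Low Earth Orbit the leading signal comes from the Earth's
oblateness, and is about $0.05$ rad for one two-photon recoil of cesium.

\vskip24pt

\noindent{Keywords: Riemann Curvature Tensor, Atom Interferometry,
Multipole Moments}
\end{abstract}

\maketitle

A freely falling clock needs neither a support nor a reference frame.
Its reading is set by geometry alone. One such clock reveals nothing
about curvature, but two clocks that separate and later meet again, with
no force acting on either, certainly do: in Minkowski spacetime their
reunion would be impossible.

Imagine, then, twins who leave a space station in slightly different
orbital planes. Half a revolution later the planes cross again, and the
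twins compare watches. One might expect a difference proportional to the
curvature and to the area between the orbits. Above a spherical planet,
however, a rotation carries one orbit into the other. The twins have
aged by \textit{exactly} the same amount, however strong the curvature
is. What property of spacetime does their age difference measure? When
the twins are two branches of the wavefunction of one atom, this is a
question about an interference fringe.

Chiao and Speliotopoulos \cite{CS} proposed such an experiment in Low
Earth Orbit (LEO). For slow atoms in linearized gravity they obtained
\begin{equation}
\Delta\phi_{\rm CS}=\frac{m}{\hbar}\int_{\mathcal D}
R_{0i0j}\,X^i\,dt\,dX^j ,
\label{CS}
\end{equation}
where $\mathcal D$ spans the two geodesics and $X^i$ is measured from
the apparatus. The example above shows that eq.~(\ref{CS}) cannot be
right for geodesic arms. In this essay we first replace it with an exact,
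covariant law. We then prove that the orbital experiment is a null test
of spherical symmetry, and that its phases encode the whole nonspherical
part of a stationary vacuum field.

The relation between phase and proper time is an old one \cite{Stod}, as
are perturbative formulas for curvature phases \cite{Anan,AM}.
Relativistic expansions for light-pulse interferometers were developed in
\cite{DGHK}. The tidal phase has been observed \cite{Asen}, as has a
gravitational Aharonov--Bohm phase \cite{AB}, and a geometry that
isolates the former has been designed \cite{Werner}. The closest exact
results are of three kinds. In Newtonian gravity there is the midpoint
theorem \cite{ABorde}, with the remainder found by Overstreet, Asenbaum
and Kasevich \cite{OAK}; our law is the general relativistic form of that
result for closed arms. Swan and Hogan have obtained exact phases in flat
spacetime \cite{SHflat}, and have written the phase \textit{shear} as an
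integral of curvature, remarking that no simple geometric relation was
known for the phase itself \cite{SH}. Finally, the action for geodesic
deviation is known to all orders in terms of Jacobi propagators
\cite{Vines,Kim}.

On the orbital side, freely falling twins and conjugate points have been
studied in particular metrics \cite{Sok,BL,Gomes}. The idea of reading
multipole moments from distant geodesics, order by order, is due to Ryan
\cite{Ryan}, who assumed axial and reflection symmetry and used other
observables. Our perturbation method is of Poincar\'e--Melnikov type. Its
outcome for the spin has an optical analogue: the caustics of a Kerr lens
are only displaced at first order in the spin, and open up at second
order \cite{Bozza}.

Consider an atom of mass $m$ that is split at an event $A$, follows
timelike arms $\gamma_1$ and $\gamma_2$, and is recombined at an event
$B$. We set $G=c=1$ and use the conventions of \cite{MTW}, writing
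$R(a,b,c,d)=R_{\mu\nu\rho\sigma}a^\mu b^\nu c^\rho d^\sigma$. As in
\cite{CS} we work in the eikonal approximation, and leave out the phases
imprinted by the lasers. If the arms have proper times $\tau_1$ and
$\tau_2$, then
\begin{equation}
\Delta\phi=\frac{m}{\hbar}(\tau_1-\tau_2).
\label{phase}
\end{equation}
For now the arms may be accelerated or kicked.

Parametrize each arm in proportion to its proper time by
$t\in[0,\bar\tau]$, where $\bar\tau=(\tau_1+\tau_2)/2$. Join
$\gamma_1(t)$ to $\gamma_2(t)$ by a geodesic segment with affine
parameter $s\in[-\frac12,\frac12]$. We assume that these segments shrink
to points at $A$ and $B$, and depend on $t$ continuously and piecewise
smoothly. This is always so for nearby arms, and it is our only
hypothesis. The segments sweep out the surface $\mathcal D$. Put
$u=\partial_t$ and $\xi=\partial_s$, and let a dot and a prime denote
covariant derivatives along $u$ and $\xi$. Then $\xi'=0$ and
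$u'=\dot\xi$, and $u$ is a Jacobi field along each segment:
$g(u'',Z)=-R(Z,\xi,u,\xi)$ for every vector $Z$. With
$q=\frac12g(u,u)$, it follows that
\begin{equation}
q'=g(u,\dot\xi),\qquad
q''=g(\dot\xi,\dot\xi)-R(u,\xi,u,\xi),\qquad
g(\dot\xi,\dot\xi)'=-2R(\dot\xi,\xi,u,\xi).
\label{jac}
\end{equation}
Let $q_\pm$ denote values at $s=\pm\frac12$. Integration by parts gives
the error of the trapezoid rule,
\begin{equation}
q_+-q_--\tfrac12(q'_++q'_-)=-\int_{-1/2}^{1/2}s\,q''\,ds .
\label{trap}
\end{equation}
The term $g(\dot\xi,\dot\xi)$ in $q''$ is not a curvature, but only its
variation across $\mathcal D$ matters. Since
$-s=\frac12(\frac14-s^2)'$, eq.~(\ref{jac}) gives
\begin{equation}
-\int s\,g(\dot\xi,\dot\xi)\,ds=
\int(\tfrac14-s^2)\,R(\dot\xi,\xi,u,\xi)\,ds .
\end{equation}

Now integrate eq.~(\ref{trap}) over $t$. On $\gamma_i$ we have
$q=-\tau_i^2/2\bar\tau^2$, so $\int(q_+-q_-)\,dt=\tau_1-\tau_2$. Since
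$\xi$ vanishes at $A$ and $B$, we also have
$\int q'\,dt=-\int g(\dot u,\xi)\,dt$ on each arm. Hence, \textit{exactly
and in any spacetime},
\begin{equation}
\Delta\phi=\frac{m}{\hbar}\int_{\mathcal D}
\Big[s\,R(u,\xi,u,\xi)+(\tfrac14-s^2)\,R(\dot\xi,\xi,u,\xi)\Big]dt\,ds
-\frac{m}{2\hbar}\sum_{i=1,2}\int_{\gamma_i}g(\dot u,\xi)\,dt .
\label{law}
\end{equation}
A kick contributes a delta function to $\dot u$. For two geodesics the
last term is absent, and the phase is a pure flux of curvature.
Integrating the first term by parts in $s$, and using
$R(u,\xi,u,\xi)'=(\nabla_\xi R)(u,\xi,u,\xi)+2R(\dot\xi,\xi,u,\xi)$, we
then find
\begin{equation}
\Delta\phi=\frac{m}{2\hbar}\int_{\mathcal D}(\tfrac14-s^2)
\Big[(\nabla_\xi R)(u,\xi,u,\xi)+4R(\dot\xi,\xi,u,\xi)\Big]dt\,ds .
\label{cubic}
\end{equation}
This is again exact, and it is manifestly cubic in the separation. The
first term is the gradient of the tidal field. The second is
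gravitomagnetic, has no Newtonian counterpart, and involves the curvature
undifferentiated.

In the Newtonian limit the flux in eq.~(\ref{law}) has the form of
eq.~(\ref{CS}), with two changes. The curvature is evaluated on
$\mathcal D$, and $X^i$ is replaced by $s\xi^i$, the displacement from
the \textit{midline} between the arms. A uniform tidal field
$\mathcal E_{ij}(t)=R_{0i0j}$ therefore gives nothing. We can see this
directly. If two solutions of $\ddot X=-\mathcal EX$ share their
endpoints, and have mean $\bar X$ and difference $\xi$, their actions per
unit mass differ by
\begin{equation}
\int\big(\dot{\bar X}\cdot\dot\xi-\bar X\cdot\mathcal E\xi\big)\,dt=0 .
\label{cancel}
\end{equation}
Up to orientation, the second term alone is the integral in
eq.~(\ref{CS}). It describes the first-order response of arms that are
closed by kicks. When curvature itself closes the arms, the kinetic term
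cancels it.

We turn now to the experiment in orbit. By an \textit{exterior} we mean a
stationary, asymptotically flat vacuum metric of mass $M>0$, defined
outside some sphere. We shall use two known facts about exteriors.

First, there are mass-centered coordinates $(t,\bm x)$ in which
$g_{\mu\nu}$ has an asymptotic expansion in powers of $1/|\bm x|$ that
may be differentiated term by term \cite{Thorne,SB,Gursel}. The mass and
current moments of order $\ell$ have dimension (length)$^{\ell+1}$. We
represent them by spherical harmonics $U_\ell(\hat{\bm x})$ and
$W_\ell(\hat{\bm x})$ of degree $\ell$. They first enter through
\begin{equation}
g_{00}\ni\frac{2U_\ell}{|\bm x|^{\ell+1}},\qquad
g_{0i}\ni\frac{(\bm x\times\nabla W_\ell)_i}{|\bm x|^{\ell+1}},\qquad
g_{ij}\ni\frac{2U_\ell\,\delta_{ij}}{|\bm x|^{\ell+1}} .
\label{multi}
\end{equation}
The rest of the coefficient of $|\bm x|^{-\ell-1}$ is a universal,
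rotation-covariant polynomial of the same dimension in the lower moments.
Here $U_0=M$, $U_1=0$, and $W_1=2\bm S\cdot\hat{\bm x}$, where $\bm S$ is
the angular momentum. Each step below uses only finitely many orders of
this expansion. Second, two exteriors with the same moments are isometric
near infinity \cite{BS,Kundu}.

Choose a radius $r$, and put $\epsilon=(M/r)^{1/2}$, $\bm x=r\bm y$ and
$t=r\theta/\epsilon$. From now on a dot denotes $d/d\theta$. Geodesics
make the integral of
\begin{equation}
\mathcal L=\epsilon^{-2}\Big[1-\big(-g_{00}-2\epsilon g_{0i}\dot y^i
-\epsilon^2g_{ij}\dot y^i\dot y^j\big)^{1/2}\Big]
\label{Lag}
\end{equation}
stationary, and eq.~(\ref{phase}) becomes
\begin{equation}
\Delta\phi=\frac{m}{\hbar}\sqrt{Mr}\;P,\qquad
P=\int_{\gamma_2}\mathcal L\,d\theta-\int_{\gamma_1}\mathcal L\,d\theta .
\label{P}
\end{equation}
As $r\to\infty$, $\mathcal L=\mathcal L_K+O(\epsilon^2)$, where
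$\mathcal L_K=\frac12|\dot{\bm y}|^2+1/|\bm y|$. We therefore begin with
an \textit{arbitrary} smooth Lagrangian near $\mathcal L_K$, which may
depend on $\theta$. Distances $\|\cdot\|$ between Lagrangians are taken
in $C^k$, for a large fixed $k$, on a compact neighborhood of the unit
circular orbits.

Fix a unit vector $\bm n$. Let $\bm e(\chi)$ be the unit vector normal to
$\bm n$ at azimuth $\chi$, and let
$\bm\nu(\chi)=d\bm e/d\chi=\bm n\times\bm e$. The semicircles
\begin{equation}
\bm y_\chi(\theta)=\bm n\cos\theta+\bm e(\chi)\sin\theta,\qquad
0\le\theta\le\pi,
\end{equation}
are Kepler orbits from $\bm n$ to $-\bm n$. Small radial and along-track
displacements $\rho$ and $\zeta$ from one of them obey Hill's equations,
$\ddot\rho-2\dot\zeta-3\rho=F$ and $\ddot\zeta+2\dot\rho=0$. We have
included a constant radial force $F$ for later use. If the displacements
start from zero with velocities $c_1$ and $c_2$, then
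\begin{equation}
\rho=c_1\sin\theta+(2c_2+F)(1-\cos\theta),\qquad
\zeta(\pi)=-4c_1-3\pi c_2-2\pi F .
\label{Hill}
\end{equation}

An arm starts at $z_1\bm n$ with velocity $c_1\bm n+(1+c_2)\bm e(\chi)$,
where $z_1$ is near 1. Call its position at $\theta=\pi$
$\bm Y(\bm c,\chi)$. Take two azimuths $\chi_1$ and
$\chi_2=\chi_1+\alpha$, with opening angle $0<\alpha\le\pi/2$, and give
the two arms the parameters $\bm c$ and $\bm c+\alpha\bm\eta$. They meet
at a point $B$ with $\bm n\cdot\bm y_B=-z_2$, where $z_2$ is near 1, if
\begin{equation}
\bm n\cdot\bm Y(\bm c,\chi_1)+z_2=0,\qquad
\frac{\bm Y(\bm c+\alpha\bm\eta,\chi_2)-\bm Y(\bm c,\chi_1)}{\alpha}=0 .
\label{close}
\end{equation}
These are four equations for the four unknowns $(\bm c,\bm\eta)$, and
they remain smooth at $\alpha=0$. For $\mathcal L_K$ and $z_1=z_2=1$ they
are solved by $\bm c=\bm\eta=0$.

By eq.~(\ref{Hill}) with $F=0$, a small $\bm c$ displaces $\bm Y$ by
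$\kappa_1\bm n+\kappa_2\bm e(\chi)$, where
$(\kappa_1,\kappa_2)=(-4c_2,\,4c_1+3\pi c_2)$. This map is invertible.
If $(\hat\kappa_1,\hat\kappa_2)$ is the image of $\bm\eta$, the
linearization of eq.~(\ref{close}) is
\begin{equation}
\kappa_1=0,\qquad
\hat\kappa_1\bm n+\hat\kappa_2\bm e(\chi_2)
+\kappa_2\frac{\bm e(\chi_2)-\bm e(\chi_1)}{\alpha}=0 .
\end{equation}
The three vectors here span a volume $(\sin\alpha)/\alpha\neq0$. The
implicit function theorem thus gives a unique small solution for every
$\mathcal L$ near $\mathcal L_K$, uniformly for $0\le\alpha\le\pi/2$. We
call the resulting pair of arms a \textit{half-orbit interferometer},
with labels $(r,\bm n,\chi_1,\alpha,z_1,z_2)$. In explicit formulas we
take $z_1=z_2=1$.

Two properties follow. If $\mathcal L$ is spherically symmetric, the
motion is planar, and we can solve $\bm Y=-z_2\bm n$ within one plane and
then rotate about $\bm n$. By uniqueness the two arms are congruent, so
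$P=0$ exactly. For general $\mathcal L$ and small $\alpha$, let
$I(s)$, $0\le s\le1$, be the action along the linear interpolation
between the arms. It is stationary at both ends, so
$P=-\frac12\int_0^1 s(1-s)I'''(s)\,ds$. The difference of the arms is
$\alpha$ times a smooth function. Consequently $P/\alpha^3$ is regular
at $\alpha=0$, and has as many bounded derivatives with respect to the
labels and to $\mathcal L$ as we need.

Next perturb a spherically symmetric Lagrangian by $\delta\mathcal L$,
holding the labels fixed. Let $w(\chi)$ be the integral of
$\delta\mathcal L$ along the unperturbed arm of azimuth $\chi$. The point
$B$ moves by some $\delta\bm y_B$ normal to $\bm n$. The unperturbed
canonical momentum at $B$ has transverse part $-p\,\bm e(\chi_i)$, with
the same $p$ for both arms. The action of arm $i$ therefore changes by
$w(\chi_i)-p\,\bm e(\chi_i)\cdot\delta\bm y_B$.

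Noether's theorem determines $\delta\bm y_B$. The angular momentum about
$\bm n$ is zero at $A$, and equals
$p\,\bm\nu(\chi_i)\cdot\delta\bm y_B$ at $B$. Its change is the
integrated torque, $dw/d\chi$. Because
$\bm e(\chi_2)-\bm e(\chi_1)=
\tan(\alpha/2)\,[\bm\nu(\chi_1)+\bm\nu(\chi_2)]$, we obtain
\begin{equation}
\delta P=\mathcal Tw\equiv w(\chi_2)-w(\chi_1)
-\tan\frac\alpha2\left[\frac{dw}{d\chi}(\chi_1)
+\frac{dw}{d\chi}(\chi_2)\right].
\label{T}
\end{equation}
For any two Lagrangians near $\mathcal L_K$, Taylor's theorem now gives
\begin{equation}
P[\tilde{\mathcal L}]-P[\mathcal L]=\mathcal Tw+
O\Big(\alpha^3\,\|\tilde{\mathcal L}-\mathcal L\|\,
\big(\|\mathcal L-\mathcal L_K\|+\|\tilde{\mathcal L}-\mathcal L_K\|\big)
\Big),
\label{diff}
\end{equation}
where $w$ is the integral of $\tilde{\mathcal L}-\mathcal L$ along
$\bm y_\chi$.

The operator $\mathcal T$ is a filter. With $\bar\chi=(\chi_1+\chi_2)/2$,
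\begin{equation}
\mathcal Te^{i\mu\chi}=2ie^{i\mu\bar\chi}
\left[\sin\frac{\mu\alpha}2-\mu\tan\frac\alpha2\cos\frac{\mu\alpha}2
\right].
\label{filter}
\end{equation}
This vanishes for $\mu=0,\pm1$. It does not vanish for $|\mu|\ge2$ when
$|\mu|\alpha<\pi$, by the strict convexity of the tangent. In particular,
a rotation-covariant perturbation that is linear in one vector, such as
$\bm S$, produces only the harmonics $0$ and $\pm1$ in $w$. It has no
effect at first order.

We now apply this to an exterior, in units where $M=1$. By
eq.~(\ref{Lag}), a term of order $|\bm x|^{-j}$ in $g_{00}$, $g_{0i}$ or
$g_{ij}$ first enters $\mathcal L$ at order $\epsilon^{2j-2}$,
$\epsilon^{2j-1}$ or $\epsilon^{2j}$, respectively. Suppose that two
exteriors share all moments of order less than $\ell$, where $\ell\ge2$,
and that those of order $\ell$ differ by $\Delta U_\ell$ and
$\Delta W_\ell$. Then eqs.~(\ref{multi}) and (\ref{diff}) give
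\begin{equation}
\tilde P-P=\epsilon^{2\ell}\,\mathcal Tw_{\rm m}[\Delta U_\ell]
+\epsilon^{2\ell+1}\,\mathcal Tw_{\rm c}[\Delta W_\ell]
+O(\alpha^3\epsilon^{2\ell+2}),
\label{ell}
\end{equation}
where
\begin{equation}
w_{\rm m}[U]=\int_0^\pi U(\bm y_\chi)\,d\theta,\qquad
w_{\rm c}[W]=-\int_0^\pi\frac{1}{\sin\theta}
\frac{\partial W(\bm y_\chi)}{\partial\chi}\,d\theta .
\end{equation}

Neither transform loses information. Expand a harmonic of degree
$\ell\ge2$ about the axis $\bm n$, and let $C(\bm n)$ be the coefficient
of $\sin^\ell\theta\,e^{i\ell\chi}$. The coefficients of $e^{i\ell\chi}$
in $w_{\rm m}$ and $w_{\rm c}$ are $C\int_0^\pi\sin^\ell\theta\,d\theta$
and $-i\ell C\int_0^\pi\sin^{\ell-1}\theta\,d\theta$. For
$\ell\alpha<\pi$ both pass the filter~(\ref{filter}). If either transform
vanishes for all $\bm n$ and $\chi_1$, then $C(\bm n)=0$ for every axis.
The harmonics with this property form a proper rotation-invariant
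subspace, which is zero by irreducibility. Thus \textit{the phases
determine the moments of order $\ell\ge2$ once the lower moments are
known}.

The angular momentum escapes this argument, and we must follow it to
second order. We need the term $f_2$ in $f=-g_{00}$ that is quadratic in
$\bm S$ and contains no other moment. The vacuum equations include
$fD^2f=|Df|^2-|D\omega|^2$, where $D$ is the derivative of the metric
$fg_{ij}+g_{0i}g_{0j}$ and $\omega$ is the twist potential
\cite{Geroch}. At leading order $\omega=-2\bm S\cdot\bm x/|\bm x|^3$,
which is harmonic. Hence
$\nabla^2f_2=-|\nabla\omega|^2=-\frac12\nabla^2\omega^2$. So
$f_2+\frac12\omega^2$ is harmonic and homogeneous of degree $-4$, that
is, an octupole. A covariant expression quadratic in $\bm S$ contains no
octupole, and therefore $f_2=-2(\bm S\cdot\bm x)^2/|\bm x|^6$. With
$\sigma=\epsilon^3$, the Lagrangian to be studied is
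\begin{equation}
\mathcal L_\sigma=\mathcal L_K+\sigma\Lambda_0+\sigma^2Z,\qquad
\Lambda_0=-\frac{2\bm S\cdot(\bm y\times\dot{\bm y})}{|\bm y|^3},\qquad
Z=\frac{(\bm S\cdot\bm y)^2}{|\bm y|^6}.
\label{Lsig}
\end{equation}

By the remark after eq.~(\ref{filter}), $P[\mathcal L_\sigma]=O(\sigma^2)$
for all labels. Fix $0<\alpha<\pi/2$, and pass to coordinates rotating
with angular velocity $2\sigma\bm S$. This changes the labels of a given
interferometer by $O(\sigma)$, so it does not affect the coefficient of
$\sigma^2$ in $P$. Substituting
$\dot{\bm y}\to\dot{\bm y}+2\sigma\bm S\times\bm y$ turns
eq.~(\ref{Lsig}) into $\mathcal L_K+\sigma\hat\Lambda+\sigma^2\hat Z$,
where
\begin{equation}
\hat\Lambda=2\big(1-|\bm y|^{-3}\big)\,\bm S\cdot(\bm y\times\dot{\bm y}),
\qquad
\hat Z\big|_{|\bm y|=1}=3(\bm S\cdot\bm y)^2-2|\bm S|^2 .
\end{equation}
Since $\hat\Lambda$ vanishes on the unit sphere, $B$ does not move at
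first order. Near $\bm y_\chi$, $\hat\Lambda$ is to linear order $F$
times the radial displacement, with $F=6\bm S\cdot\bm\nu(\chi)$. It acts
as a constant radial force. Imposing $\rho(\pi)=\zeta(\pi)=0$ in
eq.~(\ref{Hill}), we find that each arm is displaced radially by
$\sigma\rho$, with $\rho=-(\pi F/8)\sin\theta$. Define
\begin{align}
w_S(\chi)&=\int_0^\pi\big(\tfrac12F\rho+\hat Z\big)\,d\theta
=-\frac{9\pi}2(\bm S\cdot\bm\nu)^2+\frac{3\pi}2(\bm S\cdot\bm e)^2
+{\rm const}\nonumber\\
&=6\pi(\bm S\cdot\bm e)^2+{\rm const}.
\end{align}
The last step uses the fact that
$(\bm S\cdot\bm e)^2+(\bm S\cdot\bm\nu)^2$ does not depend on $\chi$.

We can now repeat the argument that led to eq.~(\ref{T}). Write
$\bm y_B=-\bm n+\sigma^2\bm\beta+O(\sigma^3)$. The derivative of the
action of an arm with respect to $\sigma$ is
\begin{equation}
\int(\hat\Lambda+2\sigma\hat Z)\,d\theta-2\sigma\,\bm e\cdot\bm\beta
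+O(\sigma^2)=2\sigma\,(w_S-\bm e\cdot\bm\beta)+O(\sigma^2).
\end{equation}
The integrated torque is
$\sigma^2\int(\rho\,\partial_\chi F+\partial_\chi\hat Z)\,d\theta$ at
leading order. This equals $\sigma^2dw_S/d\chi$, because $\rho$ is
proportional to $F$. Hence $\bm\nu\cdot\bm\beta=dw_S/d\chi$ on both arms,
and
\begin{equation}
P[\mathcal L_\sigma]=6\pi\sigma^2\,\mathcal T(\bm S\cdot\bm e)^2
+O(\sigma^3).
\label{spin}
\end{equation}

It remains to assemble these pieces. For a general exterior write
$\mathcal L=\mathcal L_0+\epsilon^3\Lambda+\epsilon^6Z+N$. Here
$\mathcal L_0$ collects the terms through order $\epsilon^6$ that contain
only the mass, and is spherically symmetric. The part $\epsilon^3\Lambda$
collects those that are linear in $\bm S$ and contain no higher moment,
so that $\Lambda=\Lambda_0+O(\epsilon)$. The remainder $N$ is
$O(\epsilon^4)$. By the power counting above, it consists through order
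$\epsilon^6$ of $\epsilon^6U_3/|\bm y|^4$ and of terms fixed by $M$,
$U_2$ and $W_2$.

Expand $P$ about $\mathcal L_0$, where it vanishes. The term linear in
$\Lambda$ is removed by the filter. The mixed terms between $N$ and the
spin are $O(\epsilon^7)$. In the remaining spin terms we may replace
$\mathcal L_0$ and $\Lambda$ by $\mathcal L_K$ and $\Lambda_0$, at a cost
$O(\epsilon^7)$. Thus, at fixed $\alpha$,
\begin{equation}
P=P[\mathcal L_0+N]+6\pi\epsilon^6\,\mathcal T(\bm S\cdot\bm e)^2
+O(\epsilon^7).
\label{split}
\end{equation}
Keeping only lower orders, the same expansion and eq.~(\ref{diff}) give,
uniformly in $\alpha$,
\begin{equation}
P=\epsilon^4\,\mathcal Tw_{\rm m}[U_2]+\epsilon^5\,\mathcal Tw_{\rm c}[W_2]
+O(\alpha^3\epsilon^6).
\label{lead}
\end{equation}

Suppose now that two exteriors of the same mass give equal phases for
equal labels at all large $r$. By eq.~(\ref{lead}) they have the same
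$U_2$ and $W_2$. Equations~(\ref{split}) and (\ref{diff}) then give
\begin{equation}
\mathcal T\Big\{w_{\rm m}[\Delta U_3]
+6\pi(\tilde{\bm S}\cdot\bm e)^2-6\pi(\bm S\cdot\bm e)^2\Big\}=0 .
\end{equation}
The octupole has no harmonic $e^{\pm2i\chi}$ in $w_{\rm m}$, since
$\int_0^\pi\sin^2\theta\cos\theta\,d\theta=0$. It therefore cannot mask
the spin, and $(\tilde{\bm S}\cdot\bm e)^2-(\bm S\cdot\bm e)^2$ must be
constant on every great circle. It is then constant on the sphere. The
constant is zero, because some unit vector is normal to both
$\tilde{\bm S}$ and $\bm S$. So $\tilde{\bm S}=\pm\bm S$. If
$\tilde{\bm S}=\bm S$, induction with eq.~(\ref{ell}) shows that all
moments agree. Taking one of the two exteriors to be Schwarzschild, whose
phases are exactly zero, removes the ambiguity of sign. We have proved
the following.

\textit{If two exteriors of the same mass have the same half-orbit phases
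at all large $r$, their angular momenta agree up to sign. If the signs
also agree, the exteriors are isometric near infinity. In particular, an
exterior is Schwarzschild near infinity if and only if all of its distant
half-orbit interferometers have $\Delta\phi=0$.}

The last statement needs data from only a thin band of altitudes.
Stationary vacuum metrics are real-analytic \cite{MzH}, and the closure
conditions have full rank. Beyond the radius where eq.~(\ref{close}) can
be solved as above, the half-orbit interferometers with $0<\alpha<\pi/2$
therefore form a connected analytic manifold, on which $\Delta\phi$ is
analytic. If the phase vanishes on one open set of labels there, it
vanishes on all of them.

The leading signal has a closed form. Write
$U_2=\frac32Q_{ij}\hat x^i\hat x^j$, so that
$w_{\rm m}=\frac{3\pi}4Q_{ij}e^ie^j+{\rm const}$. Using
eq.~(\ref{filter}) with $\mu=\pm2$ and restoring $M$, we find
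\begin{equation}
\Delta\phi\simeq\frac{3\pi m}{\hbar}\,
\frac{Q_{ij}\,e^i(\bar\chi)\,\nu^j(\bar\chi)}{M^{1/2}r^{3/2}}\,
\tan\frac\alpha2\,\sin^2\frac\alpha2 .
\end{equation}
For the Earth $U_2=-J_2MR_\oplus^2P_2$, with $P_2$ the Legendre
polynomial about the polar axis. Split the atom at the ascending node of
an orbit with speed $v$ and mean inclination $\iota$. For small $\alpha$,
\begin{equation}
\Delta\phi_{Earth}\simeq-\frac{3\pi}{16}\,\frac{mvr}{\hbar}\,
J_2\frac{R_\oplus^2}{r^2}\,\alpha^3\sin2\iota .
\label{Earth}
\end{equation}
This also follows directly from eq.~(\ref{diff}), with $J_2$ as the small
parameter. The corrections are of relative order $J_2$, together with the
contributions of the Earth's other, much smaller, harmonics.

For cesium at the altitude of 480 km considered in \cite{CS},
$v=7.6$ km/s, $mvr/\hbar=1.1\times10^{20}$ and
$J_2R_\oplus^2/r^2=9.4\times10^{-4}$. One two-photon recoil at 852 nm is
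7.0 mm/s, so $\alpha=9.2\times10^{-7}$. The arms separate by 6.3 m and
meet after 47 minutes. At $\iota=45^\circ$, eq.~(\ref{Earth}) gives
$|\Delta\phi_{Earth}|\approx0.05$ rad, and the phase grows as the cube of
the number of recoils. For the same arms eq.~(\ref{CS}) would give
$\frac\pi4(mvr/\hbar)\alpha^2\approx7\times10^7$ rad, too large by nine
orders of magnitude.

We do not claim that this experiment can be done today. Half an orbit is
the earliest time at which geodesics near a circular orbit refocus
\cite{Sok}, whereas atomic coherence has been held for about one minute
\cite{Panda}. We have also not analyzed the spread of the initial state,
imperfect closure, laser noise, or the gravity of the spacecraft. Shorter
interferometers must be closed by kicks, and for them eq.~(\ref{law})
gives the propagation phase exactly.

Finally, eq.~(\ref{CS}) was also proposed for gravitational waves. An
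exact plane wave has the metric
$ds^2=-2dx^-dx^+-X\cdot\mathcal E(x^-)X\,(dx^-)^2+dX\cdot dX$. Along any
timelike geodesic $x^-$ is an affine parameter. With dots now denoting
$d/dx^-$, we have $\ddot X=-\mathcal EX$ and
\begin{equation}
-\frac{\tau^2}{\Delta x^-}=-2\Delta x^+
+\int\big(\dot X\cdot\dot X-X\cdot\mathcal EX\big)\,dx^- .
\end{equation}
By eq.~(\ref{cancel}), two geodesics with the same endpoints have the
same $\tau$, in accord with the known caustic structure of these
spacetimes \cite{HD}. A plane wave of any amplitude and wavelength can
bring the two arms together, but it leaves no phase between them.

\end{document}
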